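\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thrm}{Theorem}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dn}{\mathfrak{d}_n}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\title{\textbf{On the finite generation of the derivation algebra of the free associative algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Lie algebra of derivations of positive degree of the free associative algebra of rank $n$ in characteristic zero. Morita asked whether it is finitely generated. We show that for every $n \geq 16$ it is generated by its parts of degree one and two, and we determine its abelianization in all degrees. The proof combines a contraction map, the action of cyclic groups on tensors and the Schur-Weyl duality with a positivity argument.

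Next, we show that the ideal of derivations of degree at least $d$ is finitely generated for $n \geq 36d-20$. As an application, for $n \geq 16$ we give generators of the automorphism group of a free nilpotent associative algebra which do not depend on the nilpotency class.
\end{abstract}

\section{Introduction}

Let $\K$ be a field of characteristic zero, $H$ a vector space over $\K$ with basis $x_1, \ldots, x_n$, and $\T_n := \bigoplus_{m \geq 1} H^{\otimes m}$ the free associative algebra without unit on $H$. The derivations of $\T_n$ of positive degree form a graded Lie algebra
\[ \dn := \Der^+(\T_n) = \bigoplus_{k \geq 1} \dn(k), \qquad \dn(k) = H^* \otimes H^{\otimes (k+1)}. \]
It is the non-commutative counterpart of the Lie algebra of polynomial vector fields vanishing to second order at the origin. It contains the derivation algebra $\Der^+(\mathcal{L}_n)$ of the free Lie algebra, which is the target of the Johnson homomorphisms of $\Aut F_n$. For even $n$, it also contains the positive part of Kontsevich's associative symplectic Lie algebra.

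\vspace{0.5em}

For $n=1$, it is classical that $\dn$ is generated by two elements. For $n \geq 2$ it grows exponentially, and in 2006 Morita \cite[Problem 13]{Mor} posed the following problem.
\begin{quote}
Is the Lie algebra $\Der^+(\T_n)$ finitely generated?
\end{quote}
An equivalent question is whether the abelianization $\dn^{\mathrm{ab}}$ has finite dimension. Morita found a surjection $C_{13} : \dn(2) \rightarrow H^{\otimes 2}$ which kills the brackets, so the degree one part does not suffice. Morita, Sakasai and Suzuki \cite{MSS} then proved that $C_{13}$ gives the degree two part of $\dn^{\mathrm{ab}}$, and that the degree $k$ part vanishes for $3 \leq k \leq n$. They pointed out that finite generation remained unknown. More recently, Powell \cite{Pow} and Dotsenko \cite{Dot} studied derivations of free algebras over operads, and Dotsenko described the whole stable homology of such Lie algebras. These results require $n$ to be large compared with the degree. Hence, for a fixed $n$, they concern only finitely many degrees.

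\vspace{0.5em}

There is a similar restriction for the free Lie algebra, where Kassabov \cite{Kas} computed the abelianization of $\Der^+(\mathcal{L}_n)$ up to degree $n(n-1)$. On the other hand, Enomoto and Satoh \cite{ES} determined in all degrees the abelianization of the derivation algebra of the Chen Lie algebra for $n \geq 4$. In both of these cases, Morita's trace maps show that the Lie algebra is not finitely generated.

\vspace{0.5em}

Our main result answers Morita's problem affirmatively for all $n \geq 16$.
\begin{thrm}($=$ Theorem \ref{T-main}.)\label{I-1}
For $n \geq 16$, the degree one part and $C_{13}$ induce an isomorphism
\[ \Der^+(\T_n)^{\mathrm{ab}} \cong (H^* \otimes H^{\otimes 2}) \oplus H^{\otimes 2}. \]
In particular, $\Der^+(\T_n)$ is finitely generated, and its minimal number of generators is $n^3+n^2$.
\end{thrm}
To our knowledge, finite generation was not known for any $n \geq 2$. We do not settle the ranks $2 \leq n \leq 15$, and we make no claim over $\Z$. For every $n \geq 5$, however, we show that $\dn^{\mathrm{ab}}$ vanishes in the degrees $3 \leq k < n(n-2)$. (See Proposition \ref{P-wt}.)

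\vspace{0.5em}

We follow the idea of Enomoto and Satoh \cite{ES}: pass from a derivation algebra to $H^{\otimes k}$ by the contraction map, and study $H^{\otimes k}$ through cyclic groups and the Schur-Weyl duality. They use these tools to count multiplicities in a stable range. We use them to estimate norms, which remains possible when $k$ is much larger than $n$.

A linear form on $\dn(k)$ kills the brackets precisely when it does not distinguish the substitution of a word $u$ into a word $v$ from that of $v$ into $u$. If $v$ is the longer word, then the first substitution has more terms. We show that a weighted mean square detects this difference in spite of cancellations. The point is that the cross terms are controlled by the projections of subwords to their cyclic invariants. The size of these projections is in turn bounded by the relations satisfied by the contraction of the linear form. The use of inner products in Lie algebra homology goes back to Kostant \cite{Kos} and, for vector fields, to Gelfand, Feigin and Fuchs \cite{GFF}.

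\vspace{0.5em}

The same estimates apply to the ideals $\dn^{\geq d} := \bigoplus_{k \geq d} \dn(k)$.
\begin{thrm}($=$ Theorem \ref{T-ideal}.)
For $d \geq 1$ and $n \geq 36d-20$, the Lie algebra $\dn^{\geq d}$ is finitely generated.
\end{thrm}
This may be compared with the theorem of Church, Ershov and Putman \cite{CEP} that the terms of the Johnson filtration of $\Aut F_n$ are finitely generated in a linear range.

\vspace{0.5em}

Finally, we consider the free nilpotent associative algebra $\mathcal{N}_{n,k} := \T_n/\T_n^{k+1}$ of class $k$.
\begin{thrm}($=$ Theorem \ref{T-aut}.)
For $n \geq 16$ and any $k \geq 1$, the group $\Aut \mathcal{N}_{n,k}$ is generated by $\GL(n,\K)$ and the three automorphisms which fix $x_2, \ldots, x_n$ and send $x_1$ to
\[ x_1 + x_1x_2, \qquad x_1 + x_2x_1, \qquad x_1 + x_2x_1x_3 \]
respectively.
\end{thrm}
For free nilpotent groups, Bryant and Gupta \cite{BG} gave generators independent of the class $k$ under the assumption $n \geq k-1$. Here the class is arbitrary.

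\tableofcontents

\section{Preliminaries}

In this section, we describe the dual space of $\dn^{\mathrm{ab}}$ by linear relations among functions on words.

\subsection{Notation and conventions}

\begin{itemize}
\item The elements $x_1, \ldots, x_n$ are called letters. The symbols $a,b,c,y,z$ stand for letters, and $u,v,w$ for words. We identify the words of length $m$ with the standard basis of $H^{\otimes m}$.
\item The length of $w$ is denoted by $|w|$. We write $w = w_{\leq j}\, w_{>j}$ where $|w_{\leq j}|=j$.
\item The multidegree $\mathrm{mdeg}(w) \in \Z^n$ records how often each letter occurs in $w$.
\item A function $f$ on the words of length $m$ is extended linearly to $H^{\otimes m}$. If it is scalar valued, we also identify it with the tensor $\sum_w f(w)\, w$.
\item The structure constants of $\dn$ are integers, so the ranks of its bracket maps do not depend on $\K$. Hence we assume $\K=\R$ in all proofs until the end of Section \ref{S-ab}.
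\end{itemize}

\subsection{Free associative algebra $\T_n$ and its derivations}

Let $u\partial_c$ be the derivation which sends $c$ to $u$ and the other letters to $0$. Thus $u\partial_c(v)$ is the sum of the words obtained from $v$ by replacing one occurrence of $c$ with $u$. The elements $u\partial_c$ with $|u|=k+1$ form a basis of $\dn(k)$, and
\begin{equation}\label{E-br}
 [u\partial_c, v\partial_y] = \bigl(u\partial_c(v)\bigr)\partial_y - \bigl(v\partial_y(u)\bigr)\partial_c.
\end{equation}
The bracket is $\GL(n,\K)$-equivariant, and is homogeneous for the multidegree $\mathrm{mdeg}(u\partial_c) := \mathrm{mdeg}(u) - \mathrm{mdeg}(c)$.

Morita's equivariant map $C_{13} : \dn(2) \rightarrow H^{\otimes 2}$ is defined by $abc\,\partial_y \mapsto \delta_{b,y}\, ac$.
\begin{thm}[Morita, Sakasai and Suzuki {\cite[Theorem 3.1 (1)]{MSS}}]\label{T-MSS}
For $n \geq 2$, the map $C_{13}$ is surjective, and its kernel is $[\dn(1),\dn(1)]$.
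\end{thm}

\subsection{Characters and the contraction map}

For $d \geq 1$, let $\X_d(k)$ be the space of linear forms on $\dn(k)$ which vanish on $[\dn(p),\dn(q)]$ whenever $p+q=k$ and $p,q \geq d$. We put $\X(k):=\X_1(k)$, and call its elements characters of degree $k$. The space $\X(k)$ is dual to the degree $k$ part of $\dn^{\mathrm{ab}}$.

For $\chi \in \X_d(k)$, set
\[ \chi_y(w) := \chi(w\partial_y) \quad (|w|=k+1), \qquad \psi(w) := \sum_y \chi_y(yw) \quad (|w|=k). \]
If we identify $\chi$ with $\sum_{y,w} \chi_y(w)\, y^* \otimes w$, then $\psi$ is its image under the contraction map
\[ \varphi^k : H^* \otimes H^{\otimes (k+1)} \rightarrow H^{\otimes k}, \qquad y^* \otimes aw \mapsto \delta_{a,y}\, w \]
used in \cite{ES}. We call $\psi$ the contraction of $\chi$.

\begin{lem}\label{L-rel}
Let $\chi \in \X_d(k)$, $p+q=k$ and $p,q \geq d$. For any letters $c$ and $y$, the following hold.
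\begin{enumerate}
\item[$(1)$] $\chi_y(u\partial_c(v)) = \chi_c(v\partial_y(u))$ for $|u|=q+1$, $|v|=p+1$.
\item[$(2)$] $\psi(u\partial_c(v)) = \sum_{j=1}^{q} \chi_c(u_{\leq j}\, v\, u_{>j})$ for $|u|=q+1$, $|v|=p$.
\item[$(3)$] $\sum_{j=0}^{p} \psi(v_{\leq j}\, u\, v_{>j}) = \sum_{j=0}^{q} \psi(u_{\leq j}\, v\, u_{>j})$ for $|u|=q$, $|v|=p$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from (\ref{E-br}). Replace $v$ with $yv$ in part (1), and sum over $y$. We obtain
\[ \chi_c(uv) + \psi(u\partial_c(v)) = \sum_{j=1}^{q+1} \chi_c(u_{\leq j}\, v\, u_{>j}). \]
The term $j=q+1$ is $\chi_c(uv)$, and part (2) follows. Next, replace $u$ with $cu$ in part (2), and sum over $c$. Then
\[ \sum_{j=1}^{p} \psi(v_{\leq j}\, u\, v_{>j}) = \sum_{j=0}^{q-1} \psi(u_{\leq j}\, v\, u_{>j}). \]
Adding $\psi(uv)$ to both sides gives part (3).
\end{proof}

Note that $\psi(v)$ is the value of $\chi$ on $\sum_y yv\,\partial_y$. These derivations span the Lie algebra of insertion of words studied in \cite{EPTZ}. Their analogues for the free Lie algebra were used by Kassabov \cite{Kas}.

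\section{Weights of characters}

In this section, we restrict the irreducible $\GL(n,\R)$-modules which can occur in $\X(k)$. We have $\X(k) = \bigoplus_{\mu \in \Z^n} \X(k)_\mu$, where $\X(k)_\mu$ consists of the characters supported on the basis elements of multidegree $\mu$.

\subsection{Vanishing in a quadratic range}

The result of this subsection is an associative analogue of Kassabov's quadratic range in \cite{Kas}.

\begin{lem}\label{L-one}
Let $k \geq 2$ and $\chi \in \X(k)$. If $\chi_z=0$ for one letter $z$, then $\chi=0$.
\end{lem}
\begin{proof}
Apply part (1) of Lemma \ref{L-rel} with $c=z$, $v=az$ and $|u|=k$. It gives $\chi_y(au)=0$ for $a \neq z$, and $\chi_y(zu)=-\chi_y(uz)$. By the second relation, we may move initial letters $z$ to the end of a word, up to sign. Hence $\chi_y$ vanishes on every word other than $z^{k+1}$. The second relation also gives $2\chi_y(z^{k+1})=0$.
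\end{proof}

\begin{lem}\label{L-block}
Let $k \geq 2$ and $\chi \in \X(k)$. Let $w = w_0 z w_1 z \cdots z w_r$ be a word of length $k+1$, where the $w_i$ are possibly empty words without $z$. If $r \leq n-2$ and $|w_i| \geq 2$ for some $i$, then $\chi_z(w)=0$.
\end{lem}
\begin{proof}
If $r=0$, write $w=au$. Then $w\partial_z = [u\partial_z, az\partial_z]$, and we are done. Suppose $r \geq 1$.

Extend $\chi_z$ by zero to the words of other lengths. Let $\T'$ be the subalgebra generated by the letters other than $z$. If $D \in \dn$ preserves $\T'$ and kills $z$, then $[D, v\partial_z] = D(v)\partial_z$. Hence
\begin{equation}\label{E-inv}
 \chi_z(D(v))=0 \quad \text{for } |v| \geq 2.
\end{equation}
Since $r+1 \leq n-1$, we can choose distinct letters $y_i \neq z$, one for each non-empty $w_i$. Let $v$ be the word obtained from $w$ by replacing each non-empty $w_i$ with $y_i$. Then $2 \leq |v| \leq k$.

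For $t \in \R$, let $g_t$ be the endomorphism of $\T_n/\T_n^{k+2}$ which sends $y_i$ to $w_i+ty_i$ and fixes the other letters. Its linear part $\bar{g}_t$ is invertible for all but finitely many $t$. For such $t$, the automorphism $g_t\bar{g}_t^{-1}$ is unipotent, fixes $z$ and preserves the image of $\T'$. So it equals $\exp D$ for some $D$ as above. By (\ref{E-inv}) and $|v| \leq k$, we have
\[ \chi_z(g_t(v)) = \chi_z(\bar{g}_t(v)) = 0. \]
The left hand side is a polynomial in $t$, and its value at $t=0$ is $\chi_z(w)$.
\end{proof}

\begin{prop}\label{P-wt}
Let $n \geq 5$ and $k \geq 3$. If $\X(k)_\mu \neq 0$, then
\[ n-2 \leq \mu_i \leq k-(n-1)(n-2) \qquad (1 \leq i \leq n). \]
In particular, $\X(k)=0$ for $3 \leq k < n(n-2)$.
\end{prop}
\begin{proof}
Take $0 \neq \chi \in \X(k)_\mu$. Let $\mu_i$ be the smallest entry of $\mu$, and put $z:=x_i$. Since the entries of $\mu$ add up to $k$, we have $\mu_i \leq \lfloor k/n \rfloor$. By Lemma \ref{L-one}, there is a word $w = w_0 z \cdots z w_r$, with $z$ not occurring in any $w_j$, such that $\chi_z(w) \neq 0$. Here $r=\mu_i+1$.

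If all $w_j$ had length at most one, then $k \leq 2r \leq 2\lfloor k/n \rfloor+2$. This is false for $k \geq 3$ and $n \geq 5$. Hence Lemma \ref{L-block} gives $r \geq n-1$, that is, $\mu_i \geq n-2$. The other claims follow from $\sum_j \mu_j=k$.
\end{proof}

\subsection{Schur-Weyl duality}

We give $H^{\otimes m}$ the inner product for which the words are orthonormal. The symmetric group $\mathfrak{S}_m$ acts by permuting positions, and
\[ \Omega := \sum_{1 \leq i<j \leq m} (i\ j) \]
is self-adjoint. By the Schur-Weyl duality, $H^{\otimes m} = \bigoplus_\lambda L^\lambda \boxtimes S^\lambda$ as a $\GL(n,\R) \times \mathfrak{S}_m$-module, where $\lambda$ runs over the partitions of $m$ with at most $n$ parts. The element $\Omega$ acts on $S^\lambda$ as the sum of $j-i$ over the boxes $(i,j)$ of $\lambda$. (See \cite[I.7, Example 7]{Mac}.) This scalar is at most $m(\lambda_1-1)/2$.

\begin{cor}\label{C-SW}
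Let $n \geq 5$, $k \geq 3$ and $\chi \in \X(k)$. Let $(f,m)$ be either $(\chi_y,k+1)$ or $(\psi,k)$. Then
\[ 2\langle f,\Omega f \rangle \leq m\bigl(m-1-(n-1)(n-2)\bigr)\|f\|^2. \]
\end{cor}
\begin{proof}
As $\chi$ and $y$ vary, the functions $f$ of the given kind span a subspace $M \subset H^{\otimes m}$. It is stable under $f \mapsto f \circ g$ for $g \in \GL(n,\R)$, since $\X(k)$ is stable and $w \mapsto \sum_y yw\,\partial_y$ is equivariant. On tensors, this operation is the action of the transpose of $g$. So $M$ is a submodule.

If $\chi \in \X(k)_\mu$, then $\chi_y$ has weight $\mu+\mathrm{mdeg}(y)$ and $\psi$ has weight $\mu$. By Proposition \ref{P-wt}, every $L^\lambda$ in $M$ therefore satisfies $\lambda_1 \leq m-(n-1)(n-2)$. The claim follows from the bound on the eigenvalues of $\Omega$.
\end{proof}

\section{Quadratic forms on $H^{\otimes m}$}

In this section, $f$ is an arbitrary function on the words of length $m$ with values in a Euclidean space. For two such functions on the same finite set, $\langle F,G \rangle$ denotes the sum of the inner products of their values.

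\subsection{Insertion and the cyclic groups}

For $1 \leq p \leq m$ and $0 \leq j \leq m-p$, define a function on pairs of words by
\[ f_{p,j}(u,v) := f(v_{\leq j}\, u\, v_{>j}), \qquad |u|=p, \quad |v|=m-p. \]
Then $\|f_{p,j}\|=\|f\|$. We write $f_{p,\leq i} := \sum_{j \leq i} f_{p,j}$ and $f_{p,>i} := \sum_{j>i} f_{p,j}$, and set
\[ A_p(f) := \Bigl\| \sum_{j=0}^{m-p} f_{p,j} \Bigr\|^2, \qquad
   Q(f) := \sum_{p=1}^{m-1} \sum_{i=0}^{m-p-1} \bigl( \|f_{p,\leq i}\|^2 + \|f_{p,>i}\|^2 \bigr). \]

The cyclic group of order $p$ acts orthogonally on functions of $(u,v)$. Its generator $\sigma$ is given by $(\sigma F)(cu',v) := F(u'c,v)$. Let $P := \frac{1}{p}\sum_{s=1}^{p} \sigma^s$ be the orthogonal projection to the invariants, and put
\[ \nu(p,j) := \sum_{s=0}^{p-1} \langle f_{p,j}, \sigma^s f_{p,j} \rangle = p\, \|P f_{p,j}\|^2 \geq 0. \]
Below, $\sum_{\ell,j}$ means the sum over $1 \leq \ell \leq m$ and $0 \leq j \leq m-\ell$.

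\begin{prop}\label{P-A}
We have
\begin{align}
 \sum_{p=1}^m (m-2p)A_p(f) &= Q(f) - \binom{m+2}{3}\|f\|^2, \label{E-A1} \\
 m\sum_{p=1}^m A_p(f) &\leq 3Q(f) + \binom{m+2}{3}\|f\|^2, \label{E-A2} \\
 2\sum_{\ell,j} \nu(\ell,j) &\leq \frac{3}{m}Q(f) + \frac{(m+1)(2m+1)}{3}\|f\|^2. \label{E-A3}
\end{align}
\end{prop}
\begin{proof}
We may assume $\|f\|=1$. Let $r \geq 1$ and $\ell:=p+r$. Then
\[ \langle f_{p,j}, f_{p,j+r} \rangle = \sum \langle f(w_1 u w_2 w_3), f(w_1 w_2 u w_3) \rangle = \langle f_{\ell,j}, \sigma^p f_{\ell,j} \rangle, \]
where the sum runs over words with $|w_1|=j$, $|u|=p$, $|w_2|=r$ and $|w_3|=m-\ell-j$. The right hand side is unchanged by $p \mapsto \ell-p$. Its sum over $1 \leq p \leq \ell-1$ is $\nu(\ell,j)-1$. Therefore, for any function $h(p,\ell)$ which is affine in $p$,
\begin{equation}\label{E-h}
 \sum_{p,j,j'} h(p,p+|j-j'|)\, \langle f_{p,j}, f_{p,j'} \rangle
 = \sum_{\ell,j} \Bigl( h(\ell,\ell) + 2h(\tfrac{\ell}{2},\ell)\bigl(\nu(\ell,j)-1\bigr) \Bigr).
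\end{equation}
In the expansion of $Q(f)$, the term $\langle f_{p,j}, f_{p,j'} \rangle$ occurs $m-p-|j-j'|$ times. Taking $h=m-\ell$, $h=m-2p$ and $h=1$ in (\ref{E-h}), we obtain
\begin{align*}
 Q(f) &= \sum_{\ell,j} (m-\ell)\bigl(2\nu(\ell,j)-1\bigr), \\
 \sum_p (m-2p)A_p(f) &= \sum_{\ell,j} \Bigl( (m-\ell)\bigl(2\nu(\ell,j)-1\bigr) - \ell \Bigr), \\
 \sum_p A_p(f) &= 2\sum_{\ell,j} \nu(\ell,j) - \binom{m+1}{2}.
\end{align*}
Since $\sum_{\ell,j} \ell = \binom{m+2}{3}$, the first two equalities give (\ref{E-A1}). Next,
\[ \sum_p (m-p)A_p(f) = \sum_{p,i} \|f_{p,\leq i} + f_{p,>i}\|^2 \leq 2Q(f). \]
Together with (\ref{E-A1}) and $m = 2(m-p)-(m-2p)$, this gives (\ref{E-A2}). Finally, (\ref{E-A3}) follows from (\ref{E-A2}) and the third equality above.
\end{proof}

\subsection{Substitution}

For $1 \leq s \leq m$, set
\[ B_s(f) := \sum_c \ \sum_{|u|=s} \ \sum_{|v|=m+1-s} \bigl| f(u\partial_c(v)) \bigr|^2, \qquad
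   \Gamma(f) := \sum_{s=2}^m (m+1-2s)B_s(f). \]
Thus $\Gamma(f)$ compares substitutions of short words into long words with those of long words into short words. The following is our main estimate.

\begin{prop}\label{P-B}
We have
\begin{align*}
 \Gamma(f) \geq{}& \Bigl( \frac{n\,m(m-1)(m-5)}{6} - \frac{(m+1)^2(2m+1)}{3} \Bigr) \|f\|^2 \\
 & - \Bigl(5+\frac{3}{m}\Bigr) Q(f) - 2(m-1)\langle f,\Omega f \rangle.
\end{align*}
\end{prop}
\begin{proof}
Expand $B_s(f)$ as a sum over pairs of occurrences of $c$ in $v$. For each of the $m+1-s$ positions, the pair consisting of this position twice contributes $n\|f\|^2$, since the letter $c$ is arbitrary. Two distinct occurrences correspond to a factorization $v=w_1cw_2cw_3$. Hence
\begin{equation}\label{E-B}
 B_s(f) = n(m+1-s)\|f\|^2 + 2\sum_{r,j} t(s,r,j).
\end{equation}
Here $r \geq 1$, $j \geq 0$, $s+r+j \leq m$, and
\[ t(s,r,j) := \sum \langle f(w_1\, u\, w_2\, c\, w_3), f(w_1\, c\, w_2\, u\, w_3) \rangle, \]
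where the sum runs over all letters $c$ and all words with $|w_1|=j$, $|u|=s$, $|w_2|=r-1$ and $|w_3|=m-s-r-j$. We read $t(s,r,j)$ in two ways.

\vspace{0.5em}

First, regard both arguments as obtained by an insertion into $w_1cw_3$. The inserted words $uw_2$ and $w_2u$ have length $\ell:=s+r-1$, and
\[ t(s,r,j) = \langle f_{\ell,j}, \sigma^s f_{\ell,j+1} \rangle. \]
For fixed $\ell$ and $0 \leq j \leq m-\ell-1$, the index $s$ runs from $1$ to $\ell$, that is, over the whole cyclic group. The sum over $s$ is
\[ \ell\, \langle Pf_{\ell,j}, Pf_{\ell,j+1} \rangle \geq -\frac{1}{2}\bigl( \nu(\ell,j)+\nu(\ell,j+1) \bigr). \]
Since $\nu \geq 0$, we obtain
\begin{equation}\label{E-t1}
 \sum_{s,r,j} t(s,r,j) \geq -\sum_{\ell,j} \nu(\ell,j).
\end{equation}

Second, regard both arguments as obtained by an insertion into $w_1uw_3$. The inserted words $w_2c$ and $cw_2$ have length $r$, and
\[ t(s,r,j) = \langle f_{r,j}, \sigma f_{r,j+s} \rangle. \]
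There are exactly $s$ integers $i$ with $j \leq i < j+s$. Hence
\begin{equation}\label{E-t2}
 \sum_{s,r,j} s\, t(s,r,j) = \sum_{r,i} \langle f_{r,\leq i}, \sigma f_{r,>i} \rangle \leq \frac{1}{2}Q(f).
\end{equation}

The sums in (\ref{E-t1}) and (\ref{E-t2}) include $s=1$, and $\sum_{r,j} t(1,r,j) = \langle f,\Omega f \rangle$. We also have $\sum_{s=2}^m (m+1-2s)(m+1-s) = m(m-1)(m-5)/6$. So (\ref{E-B}) gives
\begin{align*}
 \Gamma(f) ={}& \frac{n\,m(m-1)(m-5)}{6}\|f\|^2 + 2(m+1)\sum_{s,r,j} t(s,r,j) \\
 & - 4\sum_{s,r,j} s\,t(s,r,j) - 2(m-1)\langle f,\Omega f \rangle.
\end{align*}
The claim now follows from (\ref{E-t1}), (\ref{E-t2}) and (\ref{E-A3}).
\end{proof}

\begin{cor}\label{C-B}
Let $n \geq 16$ and $m \geq 224$. Suppose that
\[ Q(f) \leq \Bigl( \frac{m^3}{5}+7m^2 \Bigr)\|f\|^2, \qquad 2\langle f,\Omega f \rangle \leq m(m-211)\|f\|^2. \]
Then $\Gamma(f) \geq 0$.
\end{cor}
\begin{proof}
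We may assume $\|f\|=1$. We have $(5+3/m)Q(f) \leq m^3+36m^2$. By Proposition \ref{P-B},
\begin{align*}
 \Gamma(f) &\geq \frac{8m(m-1)(m-5) - (m+1)^2(2m+1)}{3} - m^3 - 36m^2 - m(m-1)(m-211) \\
 &= \frac{475m^2-597m-1}{3} > 0. \qedhere
\end{align*}
\end{proof}

\subsection{The first and the last letters}

For $m \geq 3$, define a function $f^\circ$ on the words of length $m-2$ by
\[ f^\circ(w) := \bigl( f(awb) \bigr)_{a,b}. \]
It takes values in the orthogonal sum of $n^2$ copies of the target of $f$, and $\|f^\circ\|=\|f\|$.

\begin{lem}\label{L-end}
We have
\[ Q(f)^{1/2} \leq \Bigl( Q(f^\circ) + 2\sum_{p=1}^{m-2} A_p(f^\circ) \Bigr)^{1/2} + m\|f\|. \]
\end{lem}
\begin{proof}
For $1 \leq j \leq m-p-1$, we identify $f_{p,j}$ with $f^\circ_{p,j-1}$ by writing its second argument as $av'b$. This identification preserves inner products. Consider the pairs
\[ \bigl( f_{p,\leq i}-f_{p,0}, \ f_{p,>i}-f_{p,m-p} \bigr), \qquad 0 \leq i \leq m-p-1. \]
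For $p=m-1$, the only pair is zero. Let $p \leq m-2$. For $1 \leq i \leq m-p-2$, the pair is $(f^\circ_{p,\leq i-1}, f^\circ_{p,>i-1})$. For each of the two remaining values of $i$, one entry is zero and the other is $\sum_j f^\circ_{p,j}$. Hence the squared norms of all entries add up to $Q(f^\circ)+2\sum_p A_p(f^\circ)$.

We have subtracted $m(m-1)$ vectors in total, each of norm $\|f\|$. The claim follows from the triangle inequality in the orthogonal sum of all the spaces involved.
\end{proof}

\section{Abelianization of $\Der^+(\T_n)$}\label{S-ab}

In this section, we apply the above inequalities to a linear form $\chi \in \X_d(k)$ and its contraction $\psi$. From now on, $f$ denotes the function
\[ f(w) := \bigl( \chi_y(w) \bigr)_y \in \R^n, \qquad |w|=k+1. \]
Thus $f$, $\psi$ and $f^\circ$ are defined on the words of length $k+1$, $k$ and $k-1$ respectively.

\begin{lem}\label{L-norm}
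For $\chi \in \X_d(k)$, $p+q=k$ and $p,q \geq d$, we have
\[ B_{q+1}(f) = B_{p+1}(f), \qquad B_{q+1}(\psi) = A_p(f^\circ), \qquad A_q(\psi) = A_p(\psi). \]
\end{lem}
\begin{proof}
Square each of the three relations in Lemma \ref{L-rel}, and sum over all words and letters occurring in it. For the second relation, write $u=au'b$. Its right hand side is then the $(a,b,c)$-component of $\sum_{j=0}^{q-1} f^\circ_{p,j}(v,u')$.
\end{proof}

\subsection{Generators of $\Der^+(\T_n)$}

\begin{prop}\label{P-van}
For $n \geq 16$ and $k \geq 3$, we have $\X(k)=0$.
\end{prop}
\begin{proof}
Suppose that $0 \neq \chi \in \X(k)$. By Proposition \ref{P-wt}, we have $k \geq n(n-2) \geq 224$. Since $(n-1)(n-2) \geq 210$, Corollary \ref{C-SW} shows that both $\psi$ and $f$ satisfy the hypothesis on $\Omega$ in Corollary \ref{C-B}. We verify the hypothesis on $Q$, first for $\psi$ and then for $f$.

\vspace{0.5em}

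{\bf Step 1.} We have $A_p(\psi)=A_{k-p}(\psi)$ for $1 \leq p \leq k-1$, and $A_k(\psi)=\|\psi\|^2$. Hence $\sum_{p=1}^k (k-2p)A_p(\psi) = -k\|\psi\|^2$. By (\ref{E-A1}),
\[ Q(\psi) \leq \binom{k+2}{3}\|\psi\|^2 \leq \Bigl( \frac{k^3}{5}+7k^2 \Bigr)\|\psi\|^2. \]
Therefore $\Gamma(\psi) \geq 0$ by Corollary \ref{C-B}.

\vspace{0.5em}

{\bf Step 2.} By the second equality in Lemma \ref{L-norm}, with $s=k+1-p$,
\begin{equation}\label{E-step}
 \sum_{p=1}^{k-1} (k-1-2p)A_p(f^\circ) = -\sum_{s=2}^{k} (k+3-2s)B_s(\psi) \leq -\Gamma(\psi) \leq 0.
\end{equation}
Put $m:=k+1$. Applying (\ref{E-A1}) and (\ref{E-A2}) to $f^\circ$, we obtain
\[ Q(f^\circ) \leq \binom{m}{3}\|f\|^2, \qquad \sum_p A_p(f^\circ) \leq \frac{2}{3}m(m-1)\|f\|^2. \]
Now use Lemma \ref{L-end} and the inequality $(\xi+\eta)^2 \leq \frac{6}{5}\xi^2+6\eta^2$. They give
\[ Q(f) \leq \Bigl( \frac{m(m-1)(m+6)}{5} + 6m^2 \Bigr)\|f\|^2 \leq \Bigl( \frac{m^3}{5}+7m^2 \Bigr)\|f\|^2. \]
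Therefore $\Gamma(f) \geq 0$ by Corollary \ref{C-B}.

\vspace{0.5em}

{\bf Step 3.} By the first equality in Lemma \ref{L-norm}, we have $B_s(f)=B_{m+1-s}(f)$ for $2 \leq s \leq m-1$. So these terms cancel in $\Gamma(f)$, and
\[ \Gamma(f) = -(m-1)B_m(f) = -kn\|f\|^2 < 0. \]
This contradicts Step 2.
\end{proof}

A set of homogeneous elements generates a positively graded Lie algebra if and only if it spans the abelianization. Combining Proposition \ref{P-van} with Theorem \ref{T-MSS}, we obtain

\begin{thm}\label{T-main}
For $n \geq 16$, the degree one part and $C_{13}$ induce an isomorphism
\[ \Der^+(\T_n)^{\mathrm{ab}} \cong (H^* \otimes H^{\otimes 2}) \oplus H^{\otimes 2} \]
of $\GL(n,\K)$-modules. The $n^3+n^2$ derivations
\[ x_ix_j\,\partial_{x_l}, \qquad x_ix_1x_j\,\partial_{x_1} \qquad (1 \leq i,j,l \leq n) \]
generate $\Der^+(\T_n)$, and no smaller number of elements does.
\end{thm}

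\subsection{The ideals $\dn^{\geq d}$}

For $\chi \in \X_d(k)$, the relations involving a derivation of degree less than $d$ are not available. We replace them with trivial bounds.

\begin{thm}\label{T-ideal}
For $d \geq 1$ and $n \geq 36d-20$, the Lie algebra $\dn^{\geq d}$ is finitely generated.
\end{thm}
\begin{proof}
It suffices to show that $\X_d(k)=0$ for large $k$. Below, $o(1)$ denotes a quantity which depends only on $n$, $d$ and $k$, and tends to $0$ as $k \rightarrow \infty$.

For any function $g$ on the words of length $m$, the definitions and (\ref{E-B}) give
\[ A_p(g) \leq m^2\|g\|^2, \qquad B_s(g) \leq (m^2+nm)\|g\|^2, \qquad 2\langle g,\Omega g \rangle \leq m^2\|g\|^2. \]
For $m=k$ or $k+1$, set
\[ \Gamma_d(g) := \sum_{s=d+1}^{k+1-d} (m+1-2s)B_s(g). \]
For large $k$, the terms of $\Gamma(g)$ with $s>k+1-d$ are non-positive. Hence $\Gamma_d(g) \geq \Gamma(g)-(d-1+o(1))k^3\|g\|^2$. By Proposition \ref{P-B}, the bound
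\begin{equation}\label{E-d1}
 Q(g) \leq \Bigl( d-\frac{5}{6}+o(1) \Bigr) k^3\|g\|^2
\end{equation}
implies
\begin{equation}\label{E-d2}
 \Gamma_d(g) \geq \Bigl( \frac{n-36d+21}{6}+o(1) \Bigr) k^3\|g\|^2.
\end{equation}
The coefficient in (\ref{E-d2}) is positive for large $k$.

\vspace{0.5em}

Let $\chi \in \X_d(k)$. Consider the left hand side of (\ref{E-A1}) for $\psi$. The terms with $d \leq p \leq k-d$ cancel by Lemma \ref{L-norm}. Those with $p>k-d$ are non-positive, and each of the other $d-1$ terms is at most $k^3\|\psi\|^2$. So $\psi$ satisfies (\ref{E-d1}), and $\Gamma_d(\psi) \geq 0$.

Next, consider the left hand side of (\ref{E-A1}) for $f^\circ$. As in (\ref{E-step}), the terms with $d \leq p \leq k-d$ add up to at most $-\Gamma_d(\psi) \leq 0$. The other terms are bounded as before. So $f^\circ$ satisfies the bound (\ref{E-d1}), and $\sum_p A_p(f^\circ) \leq o(1)\,k^3\|f\|^2$ by (\ref{E-A2}). By Lemma \ref{L-end}, the function $f$ also satisfies (\ref{E-d1}), and hence (\ref{E-d2}). But $\Gamma_d(f)=0$ by Lemma \ref{L-norm}. Thus $f=0$ for large $k$.
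\end{proof}

By Theorem \ref{T-main}, the commutator subalgebra $[\dn,\dn]$ contains $\dn^{\geq 3}$ with finite codimension. Hence it is finitely generated for $n \geq 88$.

\section{Automorphism group of a free nilpotent algebra}

In this section, $\K$ is again any field of characteristic zero. We pass from derivations to automorphisms by the approximation argument of Anick \cite{Ani} and of Bryant and Drensky \cite{BD}.

Let $\alpha$, $\beta$ and $\gamma$ be the automorphisms of $\mathcal{N}_{n,k}=\T_n/\T_n^{k+1}$ which fix $x_2, \ldots, x_n$ and satisfy
\[ \alpha(x_1)=x_1+x_1x_2, \qquad \beta(x_1)=x_1+x_2x_1, \qquad \gamma(x_1)=x_1+x_2x_1x_3. \]
For $1 \leq j \leq k$, let $\mathcal{A}(j)$ be the kernel of $\Aut \mathcal{N}_{n,k} \rightarrow \Aut \mathcal{N}_{n,j}$. Then $\Aut \mathcal{N}_{n,k} = \mathcal{A}(1) \rtimes \GL(n,\K)$ and $\mathcal{A}(k)=1$. For $j<k$, we send $g \in \mathcal{A}(j)$ to the derivation whose value on a letter $y$ is the degree $j+1$ part of $g(y)$. This gives a $\GL(n,\K)$-equivariant isomorphism
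\[ \mathcal{A}(j)/\mathcal{A}(j+1) \cong \dn(j). \]
Under these isomorphisms, group commutators induce the Lie bracket.

\begin{thm}\label{T-aut}
For $n \geq 16$ and $k \geq 1$, the group $\Aut \mathcal{N}_{n,k}$ is generated by $\GL(n,\K)$, $\alpha$, $\beta$ and $\gamma$.
\end{thm}
\begin{proof}
Since $\Aut \mathcal{N}_{n,k+1} \rightarrow \Aut \mathcal{N}_{n,k}$ is surjective, we may assume $k \geq 3$. Let $G$ be the subgroup generated by the given elements. For $1 \leq j<k$, let $\mathfrak{g}(j)$ be the image of $G \cap \mathcal{A}(j)$ in $\dn(j)$. It is an additive subgroup stable under $\GL(n,\K)$.

A scalar matrix $t$ acts on $\dn(j)$ by $t^j$. The $j$-th powers generate $\K$ additively, since the $(j-1)$-st difference of $t^j$ is a polynomial of degree one. Hence $\mathfrak{g}(j)$ is a $\GL(n,\K)$-submodule. In particular, it is stable under brackets with the linear derivations $a\partial_c$.

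The images of $\alpha$ and $\beta$ show that $\mathfrak{g}(1)$ contains $ya\,\partial_y$ and $ay\,\partial_y$ for all $a \neq y$. For $a,b \neq y$, we have
\[ [b\partial_y, ya\,\partial_y] = ba\,\partial_y, \qquad [y\partial_a, ya\,\partial_y] = yy\,\partial_y - ya\,\partial_a. \]
Thus $\mathfrak{g}(1)=\dn(1)$. By Theorem \ref{T-MSS}, $\mathfrak{g}(2)$ contains the kernel of $C_{13}$. The map $C_{13}$ sends the image of $\gamma$ to $x_2x_3$, which generates $H^{\otimes 2}$ as a $\GL(n,\K)$-module. Thus $\mathfrak{g}(2)=\dn(2)$.

Theorem \ref{T-main} now gives $\mathfrak{g}(j)=\dn(j)$ for all $j<k$. By descending induction on $j$, the group $G$ contains every $\mathcal{A}(j)$, and the claim follows.
\end{proof}

Passing to the inverse limit over $k$, we obtain

\begin{cor}
For $n \geq 16$, the subgroup generated by $\GL(n,\K)$, $\alpha$, $\beta$ and $\gamma$ is dense, for the formal power series topology, in the group of continuous automorphisms of the $\K$-algebra $\K\langle\langle x_1, \ldots, x_n \rangle\rangle$.
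\end{cor}

\end{document}
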